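\documentclass[pra,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\renewcommand{\vec}[1]{{\bf{#1}}}

\begin{document}

\title{Slow-light measurement of Fermi pair order beyond mean-field theory\\
through a recoiling atom-molecule dark state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a weak light field that photoassociates an interacting Fermi gas via a molecular dark state, keeping all pair momenta and the recoil of the molecules. Without approximating the many-body state, we show that for a weak control field the group velocity measures the superfluid order parameter, at any coupling and temperature. In three dimensions the error at finite control strength is bounded by an explicit average of equal-time pair correlations. The delay diverges as the inverse control intensity if and only if the pairs are condensed, a criterion that fails without recoil. In a two-dimensional lattice gas with sufficiently fast recoil, the ratio of delay to transparency tends to $1-\eta$, where $\eta$ is the exponent of the algebraic pair order, and thus to $3/4$ at the Berezinskii-Kosterlitz-Thouless transition.
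\end{abstract}

\maketitle

\section{INTRODUCTION}

Ultracold Fermi gases can be tuned continuously from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of dimers~\cite{review}. Over much of this crossover pairs also exist above the transition temperature, so that pairing and superfluidity must be diagnosed separately. The signature of superfluidity is long-range order of the pairs~\cite{Yang}, replaced in two dimensions by the algebraic order of the Berezinskii-Kosterlitz-Thouless (BKT) phase~\cite{NK}. It is usually inferred from fast magnetic field ramps~\cite{Regal}, whose interpretation depends on the ramp dynamics. Matter-wave interferometry~\cite{interf} and the spectroscopy of Rydberg impurities~\cite{Rydberg} have been proposed as alternatives.

Molecular transitions give a more direct access to the pairs~\cite{Partridge,Cote,Diessel}. It is now established, however, that photoassociation (PA) rates and pair-photon couplings measure Tan's contact~\cite{contact,contactexp}, a short-range quantity that does not vanish in the normal phase. To detect long-range order one has to resolve the spectrum. A condensate line was predicted in two-particle emission~\cite{emission}, and very recently by Peng and Yu~\cite{PengYu} in radio-frequency dimer projection. They derive the line in BCS theory, at negligible momentum transfer, and anticipate that it survives beyond the mean field.

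The dark state of two-color PA~\cite{Winkler} provides a narrow resonance with the steep dispersion of electromagnetically induced transparency (EIT)~\cite{FIM}. Jing, Deng and Meystre~\cite{JDM} proposed to extract the gap $\Delta$ from the resulting group velocity $v_g$. With a single molecular mode and a common kinetic energy for all atoms, they found for the BCS ground state of $N$ pairs that $c/v_g-1\propto[N+(\Delta/U)^2]/\Omega^2$, where $U$ is the attraction and $\Omega$ the control Rabi frequency. They left open the multimode problem and the strongly fluctuating crossover regime. For atomic transitions, EIT has been related to pairing~\cite{Jiang} and expressed through the single-particle Green's function~\cite{JenWang}. Such spectral representations are general, but their evaluation requires the many-body dynamics.

Here we address both open problems by eliminating these dynamics. A ground-state molecule recoils with velocity $v$, and travels a distance $\ell=v/\Gamma$ during the coherence time $1/\Gamma$ of the dark state. It then interferes only with pairs that are coherent over that distance. Doppler selection of a condensate is an old idea~\cite{HP}, normally justified by the impulse approximation at large recoil. We replace that approximation by inequalities.

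There are two main results. The first, Eq.~(\ref{main}), holds for any isotropic three-dimensional equilibrium state and any nonzero recoil. It states that the suitably scaled delay equals the squared order parameter $\Phi^2$, up to an error no larger than the remaining equal-time pair correlation averaged over the length $\ell$. This proves the existence, position and weight of the condensate line beyond mean-field theory. It also gives the converse, and an error bound at finite resolution, neither of which is provided in Refs.~\cite{JDM,PengYu}. The second result, Eq.~(\ref{ratio}), concerns a two-dimensional lattice gas at finite temperature, where there is no condensate. It gives the BKT exponent as a ratio of optical observables, with no assumption on the critical dynamics.

Section II introduces the model and bounds the delay produced by uncondensed pairs. Section III adds the condensate, Section IV turns to algebraic order, and Section V gives estimates and the limits of the analysis. An appendix bounds the corrections due to the finite width of the excited state.

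\section{Normal Fermi Gas}

We consider an infinite homogeneous two-component Fermi gas with Hamiltonian $\hat H_{\rm at}$. The interaction is smooth and of finite range, but of arbitrary strength. The gas is in equilibrium at temperature $T\geq0$ with respect to $\hat K=\hat H_{\rm at}-\mu_\uparrow\hat N_\uparrow-\mu_\downarrow\hat N_\downarrow$, and we set $2\mu=\mu_\uparrow+\mu_\downarrow$ and $\hbar=k_B=1$. The probe field $\cal E$ couples to
\begin{equation}
\hat P(\vec r)=\int d^3r'\varphi(r')\,
\hat\psi_\downarrow\!\left(\vec r-\tfrac{\vec r'}{2}\right)
\hat\psi_\uparrow\!\left(\vec r+\tfrac{\vec r'}{2}\right),
\end{equation}
where the molecular form factor $\varphi$ is also smooth and of finite range. With $\hat m(\vec r)$ and $\hat a(\vec r)$ the fields of excited and ground-state molecules of mass $M$,
\begin{eqnarray}
\hat H&=&\hat H_{\rm at}+\int d^3r\left(\hat m^\dagger h_m\hat m+\hat a^\dagger h_a\hat a\right)\\
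&+&\int d^3r\left(g{\cal E}e^{i\theta_p}\hat m^\dagger\hat P
+\Omega e^{i\theta_c}\hat m^\dagger\hat a+{\rm h.c.}\right).\nonumber
\end{eqnarray}
Here $h_{m,a}=E_{m,a}-\nabla^2/2M$, and $\theta_{p,c}=\vec k_{p,c}\cdot\vec r-\nu_{p,c}t$ are the phases of the probe and control fields. The molecular modes are initially empty, and their amplitudes decay at the rates $\gamma_m$ and $\gamma_a$. As in Refs.~\cite{JDM,PengYu} the molecules are treated as independent bosons, so that their collisions enter only through constant shifts and widths.

For a weak, slowly varying probe propagating along $z$,
\begin{equation}
(\partial_t+c\,\partial_z){\cal E}=-ige^{-i\theta_p}\langle\hat P^\dagger\hat m\rangle\equiv i\chi{\cal E},
\end{equation}
and we evaluate $\chi$ to order $g^2$. The molecular fields obey
\begin{eqnarray}
i\partial_t\hat m&=&(h_m-i\gamma_m)\hat m+\Omega e^{i\theta_c}\hat a+g{\cal E}e^{i\theta_p}\hat P,\nonumber\\
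i\partial_t\hat a&=&(h_a-i\gamma_a)\hat a+\Omega e^{-i\theta_c}\hat m,
\label{eom}
\end{eqnarray}
up to vacuum noise terms that do not contribute to $\langle\hat P^\dagger\hat m\rangle$. To this order $\hat P$ evolves under $\hat H_{\rm at}$ alone. The atoms therefore enter only through
\begin{equation}
G(\vec r,t)=\langle\hat P^\dagger(\vec r,t)\hat P(0,0)\rangle
=\int d\rho(\vec q,\omega)\,e^{-i\vec q\cdot\vec r-i\omega t},
\label{G}
\end{equation}
where the time dependence is generated by $\hat K$. By Bochner's theorem $\rho$ is a positive measure of total weight $G_0=G(0,0)$. It describes the removal of a pair of momentum $\vec q$ and energy $2\mu-\omega$. Its integral over $\omega$ is the pair momentum distribution $dn(\vec q)$, whose Fourier transform is the equal-time function $G(\vec r)\equiv G(\vec r,0)$.

Equations~(\ref{eom}) are linear. Solving them for each component $(\vec q,\omega)$ gives
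\begin{equation}
\chi=ig^2\int\frac{d\rho}{\gamma_m-iy_m+\Omega^2/(\gamma_a-iy)},
\label{chi}
\end{equation}
with the one- and two-photon detunings
\begin{eqnarray}
y_m&=&\nu_p+2\mu-\omega-E_m-(\vec q+\vec k_p)^2/2M,\nonumber\\
y&=&\delta-\omega-q^2/2M-\vec v\cdot\vec q.
\label{y}
\end{eqnarray}
Here $\vec v=\vec Q/M$ is the recoil velocity, $\vec Q=\vec k_p-\vec k_c$, and $\delta=\nu_p-\nu_c+2\mu-E_a-Q^2/2M$. Equation~(\ref{chi}) is the pair analog of the representation of Ref.~\cite{JenWang}.

In practice $\gamma_m$ far exceeds all motional energies. We therefore take $\gamma_m\to\infty$ at fixed $W=\Omega^2/\gamma_m$ and $g^2/\gamma_m$, and bound the corrections in the Appendix. In terms of the dark-state linewidth $\Gamma=W+\gamma_a$,
\begin{equation}
\chi=\frac{ig^2}{\gamma_m}\left[G_0-W\int\frac{d\rho}{\Gamma-iy}\right].
\end{equation}
It is convenient to introduce the two signals
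\begin{equation}
S_j(\delta)=\int d\rho\,F_j(y/\Gamma),\qquad F_j(z)={\rm Re}\,(1-iz)^{-j},
\end{equation}
for $j=1,2$. Thus $F_1=1/(1+z^2)$, $F_2=(1-z^2)F_1^2$, and $|F_2|\leq F_1$. The group velocity is $v_g=c/(1+\beta)$, with
\begin{equation}
\beta={\rm Re}\,\partial_\delta\chi=\frac{g^2\Omega^2}{(\Omega^2+\gamma_m\gamma_a)^2}\,S_2.
\label{beta}
\end{equation}
For a sample of length $L$, the delay $T_d=L\beta/c$ and the optical depth $D=2L\,{\rm Im}\chi/c$ satisfy
\begin{equation}
T_d=\frac{D_0W}{2\Gamma^2}\frac{S_2}{G_0},\qquad
D_0-D=\frac{D_0W}{\Gamma}\frac{S_1}{G_0},
\label{obs}
\end{equation}
where $D_0=2g^2G_0L/c\gamma_m$ is the optical depth without control field.

We now assume that the state is isotropic and that $v>0$. Let $\Phi^2$ be the weight of $n$ at $\vec q=0$, and let primes denote contributions from $\vec q\neq0$. Since
\begin{equation}
G(r)=\Phi^2+\int dn'\,\frac{\sin qr}{qr},
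\label{Gr}
\end{equation}
dominated convergence gives $\Phi^2=\lim_{r\to\infty}G(r)$. Hence $\Phi$ is the order parameter in the sense of Yang~\cite{Yang}.

The unknown dynamics are contained in $x=\delta-\omega-q^2/2M$. Whatever they are, isotropy implies that at fixed $q$ and $\omega$ the Doppler shift $\vec v\cdot\vec q$ is uniformly distributed on $[-vq,vq]$. With $\ell=v/\Gamma$, the angular averages are
\begin{eqnarray}
\overline{F_1}&=&\frac{\arctan(x/\Gamma+q\ell)-\arctan(x/\Gamma-q\ell)}{2q\ell},\nonumber\\
\overline{F_2}&=&\frac{f(x/\Gamma+q\ell)-f(x/\Gamma-q\ell)}{2q\ell},
\label{avg}
\end{eqnarray}
where $f(z)=z/(1+z^2)$. The first average is largest at $x=0$, where it equals
\begin{equation}
\frac{\arctan q\ell}{q\ell}=\frac1\ell\int_0^\infty dr\,e^{-r/\ell}\,\frac{\sin qr}{qr}.
\label{arctan}
\end{equation}
This no longer depends on $\omega$. Integrating over $d\rho'$ and using Eq.~(\ref{Gr}) we obtain, for every $\delta$ and $\Gamma$,
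\begin{equation}
|S_2'|\leq S_1'\leq\epsilon(\ell)\equiv\frac1\ell\int_0^\infty dr\,e^{-r/\ell}\left[G(r)-\Phi^2\right].
\label{eps}
\end{equation}
The quantity $\epsilon(\ell)$ is purely static. By Eq.~(\ref{arctan}) it decreases monotonically to zero as $\ell\to\infty$.

A sharper bound holds when the coherence length $\xi$, defined by
\begin{equation}
G_0\xi=\frac\pi2\int\frac{dn'}{q}=\lim_{\ell\to\infty}\ell\,\epsilon(\ell),
\end{equation}
is finite. Because $|f|\leq1/2$, Eq.~(\ref{avg}) gives $|\overline{F_2}|\leq1/2q\ell$. Moreover $f[(x\pm vq)/\Gamma]\to0$ as $\Gamma\to0$ at every fixed $x$ and $q$. By dominated convergence,
\begin{equation}
|S_2'|\leq\frac{G_0\xi}{\pi\ell},\qquad\lim_{\Gamma\to0}\ell S_2'=0.
\label{sharper}
\end{equation}
In a normal gas $\Phi=0$, so that $S_2=S_2'$. With $W\leq\Gamma$, Eqs.~(\ref{obs}) and (\ref{sharper}) yield
\begin{equation}
|T_d|\leq\frac{D_0\,\xi}{2\pi v},\qquad\lim_{\Gamma\to0}T_d=0.
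\label{normal}
\end{equation}
The delay of a normal gas is thus limited by the time that a molecule needs to cross one coherence length. This is true for any control intensity and detuning, and however strongly the atoms are paired.

For example, take $\hat P=\hat\psi_\downarrow\hat\psi_\uparrow$ in the ideal gas at $T=0$, with density $n_F=k_F^3/6\pi^2$ per spin. Then $G_0=n_F^2$ and $\vec q=\vec k+\vec k'$, with $\vec k$ and $\vec k'$ uniform in the Fermi sphere. The angular average of $1/q$ is $1/\max(k,k')$, whose mean is $6/5k_F$. Therefore $\xi=3\pi/5k_F$ and $|T_d|\leq3D_0/10k_Fv$. The $\Omega^{-2}$ divergence found for this gas in the single-mode model~\cite{JDM} is absent.

\section{Pairing and Group Velocity}

It remains to treat the weight $\Phi^2$ at $\vec q=0$, which has no Doppler shift. It could in principle be spread over a range of frequencies. We now show that equilibrium forbids this.

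Let $\tilde\rho$ represent $\langle\hat P(0,0)\hat P^\dagger(\vec r,t)\rangle$ in the form~(\ref{G}). At $T>0$ detailed balance gives $d\tilde\rho=e^{-\omega/T}d\rho$. At $T=0$, $\rho$ is supported on $\omega\geq0$ and $\tilde\rho$ on $\omega\leq0$. In both cases $\omega(d\rho-d\tilde\rho)$ is a positive measure, and it gives positive weight to any subset of $\omega\neq0$ that has positive weight under $\rho$. It obeys the sum rule
\begin{equation}
\int\omega\,(d\rho-d\tilde\rho)\,e^{-i\vec q\cdot\vec r}
=\left\langle\left[[\hat P^\dagger(\vec r),\hat K],\hat P(0)\right]\right\rangle.
\label{sumrule}
\end{equation}
The operator $[\hat P^\dagger(\vec r),\hat K]$ is even in the fermion fields and is supported within a finite distance of $\vec r$. The right-hand side is therefore a distribution of compact support, and its Fourier transform is a smooth function of $\vec q$. It follows that $\omega(d\rho-d\tilde\rho)$ has no weight at $\vec q=0$. The entire weight $\Phi^2$ consequently lies at $\omega=0$, where $y=\delta$.

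We thus have $S_j=\Phi^2F_j(\delta/\Gamma)+S_j'$, and Eq.~(\ref{eps}) becomes
\begin{equation}
\left|S_2-\Phi^2F_2(\delta/\Gamma)\right|\leq S_1-\Phi^2F_1(\delta/\Gamma)\leq\epsilon(\ell).
\label{line}
\end{equation}
In particular, at $\delta=0$ the group velocity satisfies
\begin{equation}
\left|\frac{(\Omega^2+\gamma_m\gamma_a)^2}{g^2\Omega^2}\left(\frac{c}{v_g}-1\right)-\Phi^2\right|\leq\epsilon(\ell).
\label{main}
\end{equation}
This is our first main result. It holds for every isotropic equilibrium state, at any coupling, temperature and spin polarization, and its constants do not involve the range of the interaction. Since $F_2\leq F_2(0)=1$, the same bound holds with $c/v_g$ maximized over $\delta$, so that $\mu$ need not be known. For $\gamma_a=0$ it gives
\begin{equation}
\lim_{\Omega\to0}\Omega^2\left(\frac{c}{v_g}-1\right)=g^2\Phi^2.
\label{limit}
\end{equation}
The delay diverges as $\Omega^{-2}$ if and only if $G(r)$ has long-range order. The rate of convergence follows from static information alone. The error is $o(1/\ell)$ if $\xi$ is finite, by Eq.~(\ref{sharper}). It is $O(\ln\ell/\ell)$ if $G(r)-\Phi^2=O(1/r)$, as expected from thermal phase fluctuations.

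An ideal gas of dimers, which models the BEC limit, shows that the last inequality in Eq.~(\ref{line}) cannot be improved and that recoil is essential. For this gas $\omega+q^2/2M$ is constant, so that a single choice of $\delta$ makes $x=0$ for all pairs. The bound on $S_1'$ is then an equality for every $\ell$. If instead $v=0$, the same detuning gives $S_1=S_2=G_0$ for every $\Gamma$, even above the condensation temperature. A sharp line in a recoil-free spectrum therefore does not by itself imply a condensate.

We can now locate the result of Ref.~\cite{JDM}. For a strong control field, $\Gamma\to\infty$, we have $S_2\to G_0$ and $\beta\simeq g^2G_0/\Omega^2$. For a BCS state with $\hat P=\hat\psi_\downarrow\hat\psi_\uparrow$, Wick's theorem gives $G_0=n_F^2+(\Delta/U)^2$, the multimode counterpart of their $N+(\Delta/U)^2$. Beyond the mean field, however, $G_0$ is proportional to the contact~\cite{contact}, and $\beta$ scales as $\Omega^{-2}$ in the normal phase as well. It is the weak-control limit that isolates the order parameter.

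The same BCS state illustrates the size of the error. Here $\Phi=\Delta/U$, and $n'$ is the convolution of the two atomic momentum distributions. As occupations cannot exceed unity, the mean of $1/\max(k,k')$ is largest for the filled Fermi sphere. Equation~(\ref{sharper}) then gives
\begin{equation}
\left|S_2(0)-(\Delta/U)^2\right|\leq\frac{3n_F^2}{5k_F\ell}.
\end{equation}

More generally, for a contact interaction the exact order parameter is $\Delta=U\Phi$ and the contact density is ${\cal C}=(MU/2)^2G_0$~\cite{Braaten}. A short-range form factor multiplies $\Phi^2$ and $G_0$ by the same two-body constant~\cite{contact}. In that universal regime Eq.~(\ref{obs}) gives
\begin{equation}
\frac{2\Gamma^2T_d}{D_0W}\longrightarrow\frac{\Phi^2}{G_0}=\frac{M^2\Delta^2}{4{\cal C}}
\qquad(\Gamma\to0).
\end{equation}
Given the contact, $\Delta$ follows without calibration of the optical coupling.

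\section{Algebraic Order and Group Velocity}

In two dimensions $\Phi=0$ at all $T>0$, and superfluidity shows in the way that the signals vanish with $\Gamma$. An upper bound is then not sufficient, and we need their asymptotic form.

We consider a stack of decoupled planes traversed edgewise by the light. Each plane is described by the square-lattice Hubbard model, with spacing $b$, hopping $J$ and arbitrary on-site interaction, in a translation-invariant equilibrium state at $T>0$. The molecules are assumed to move freely in the planes. The pair field is $\hat P(\vec r)=\sum_{\vec R}w(\vec r-\vec R)\hat c_{\vec R\downarrow}\hat c_{\vec R\uparrow}$, where the profile $w\geq0$ is bounded and decays exponentially. Forward scattering involves the average of the polarization over a unit cell. Equations~(\ref{G})--(\ref{obs}) therefore remain valid, with $G$ averaged over the position of the origin in the cell. We set $\delta=0$ and proceed in two steps.

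The first step removes the term $q^2/2M$ from $y$. It uses an average over recoil velocities, in the spirit of the almost-everywhere ergodic theorems of Ref.~\cite{Doyon}. We have $|F_j|\leq F_1$ and $|dF_j/dz|\leq2F_1$, and also $F_1(z+\zeta)\leq3F_1(z)$ for $|\zeta|\leq1$. Hence for all $z$ and $\zeta$
\begin{equation}
|F_j(z+\zeta)-F_j(z)|\leq6\min(1,|\zeta|)\,[F_1(z)+F_1(z+\zeta)].
\end{equation}
With $z=(\omega+\vec v\cdot\vec q)/\Gamma$ and $\zeta=q^2/2M\Gamma$, the error made in $S_j$ is at most
\begin{equation}
{\cal R}(\vec v,\Gamma)=6\int d\rho\,\min(1,\zeta)\,[F_1(z)+F_1(z+\zeta)].
\end{equation}
Now integrate over a disk $v<v_0$. For each Lorentzian, the component of $\vec v$ along $\vec q$ gives at most $\pi\Gamma/q$, and the other one at most $2v_0$. Since $\min(\Gamma/q,q/2M)\leq\sqrt{\Gamma/2M}$,
\begin{equation}
\int_{v<v_0}d^2v\,{\cal R}(\vec v,\Gamma)\leq24\pi v_0G_0\sqrt{\Gamma/2M}.
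\end{equation}
Let $\Gamma_k=2^{-k}\Gamma_0$ and $\alpha<1/2$. The sum $\sum_k\Gamma_k^{-\alpha}{\cal R}(\vec v,\Gamma_k)$ has a finite integral, and is thus finite for almost every $\vec v$. Furthermore ${\cal R}(\vec v,\Gamma)\leq2{\cal R}(\vec v,\Gamma_k)$ for $\Gamma_{k+1}\leq\Gamma\leq\Gamma_k$. Therefore ${\cal R}=o(\Gamma^\alpha)$ for almost every $\vec v$. Writing $(1+iz)^{-j}=\Gamma^j\int_0^\infty dt\,t^{j-1}e^{-\Gamma t(1+iz)}$ we obtain
\begin{equation}
S_j=\Gamma^j\,{\rm Re}\int_0^\infty dt\,t^{j-1}e^{-\Gamma t}\,G(\vec vt,t)+o(\Gamma^\alpha).
\label{ray}
\end{equation}
The light samples the pair correlations along the trajectory of the molecule.

The second step removes the time argument of $G$. Caron-Huot and Moore~\cite{CM} showed that in relativistic field theories thermal correlations at spacelike separation are almost independent of time. We need the lattice analog. Let $C(\vec r,t)$ be the cell average of $\langle[\hat P^\dagger(\vec r,t),\hat P(0,0)]\rangle$. The on-site pair operator and its first two time derivatives are bounded, local and even. The Lieb-Robinson bound~\cite{LR} then provides constants $B$, $\kappa>0$ and $u$ such that
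\begin{equation}
|\partial_t^kC(\vec r,t)|\leq B\,e^{-\kappa(r-u|t|)},\qquad k=0,1,2.
\label{LR}
\end{equation}
Because these functions are also uniformly bounded, $\kappa$ may be decreased at fixed $u$, and we choose $\kappa u<2\pi T$.

An admissible $u$ is easily found. The on-site terms are removed in the interaction picture. Each bond term has norm $2J$ and overlaps seven bonds, itself included. The Lieb-Robinson series for sites at a distance $r$ is then bounded by a constant times $\sum_{k\geq r/b-k_0}(28J|t|)^k/k!\leq e^{k_0-r/b+28eJ|t|}$, with $k_0$ fixed. One can thus take $u=28eJb$ for any interaction strength.

By detailed balance $C$ has the spectral measure $(1-e^{-\omega/T})d\rho$. We use the identity
\begin{equation}
\frac{\omega}{1-e^{-\omega/T}}=T+\frac\omega2+\pi T^2\!\int_0^\infty\! d\tau\,\frac{1-\cos\omega\tau}{\sinh^2\pi T\tau},
\end{equation}
which follows from $\sinh^{-2}s=4\sum_{k\geq1}ke^{-2ks}$ and the partial fraction expansion of $\coth(\omega/2T)$. Integrating it against the spectral measure of $C$ gives, at fixed $\vec r$,
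\begin{eqnarray}
i\partial_tG&=&TC+\frac i2\partial_tC\\
&+&\frac{\pi T^2}{2}\int_0^\infty d\tau\,\frac{2C(t)-C(t+\tau)-C(t-\tau)}{\sinh^2\pi T\tau}.\nonumber
\end{eqnarray}
By Eq.~(\ref{LR}) the numerator is at most $B\tau^2e^{\kappa u\tau}e^{-\kappa(r-u|t|)}$ in modulus, and the integral converges because $\kappa u<2\pi T$. An integration over time then yields
\begin{equation}
|G(\vec r,t)-G(\vec r,0)|\leq B'e^{-\kappa(r-u|t|)},
\label{frozen}
\end{equation}
with a constant $B'$, however slowly $G(\vec r,0)$ decays.

If $v>u$, replacing $G(\vec vt,t)$ by $G(\vec vt,0)$ in Eq.~(\ref{ray}) therefore costs only $O(\Gamma^j)$. With $\vec e=\vec v/v$ we conclude that
\begin{equation}
S_j={\rm Re}\int_0^\infty ds\,s^{j-1}e^{-s}\,G(s\ell\vec e)+o(\ell^{-\alpha})
\label{static}
\end{equation}
for almost every $\vec v$ with $v>u$ and every $\alpha<1/2$. The impulse approximation thus becomes exact at long distances for a fixed, finite recoil.

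Suppose now that the pair correlation between lattice sites behaves as $AR^{-\eta}$ at large $R$, with $A>0$ and $0\leq\eta<1/2$. Then $G(\vec r)=Ar^{-\eta}[p(\vec r)+o(1)]$, where $p$ is continuous and periodic, with mean $\bar p=b^{-4}(\int d^2r\,w)^2$. For almost every $\vec e$ the ray is equidistributed in the unit cell, by Weyl's theorem, so that
\begin{equation}
I(r)\equiv{\rm Re}\int_0^rdr'\,G(r'\vec e)\simeq\frac{A\bar p\,r^{1-\eta}}{1-\eta}.
\end{equation}
After an integration by parts, the integrals in Eq.~(\ref{static}) are $\ell^{-1}\int_0^\infty ds\,e^{-s}I(s\ell)$ for $j=1$ and $\ell^{-1}\int_0^\infty ds\,(s-1)e^{-s}I(s\ell)$ for $j=2$. Choosing $\alpha>\eta$ we find
\begin{equation}
S_1\simeq A\bar p\,c_\eta\,\ell^{-\eta},\qquad S_2\simeq(1-\eta)A\bar p\,c_\eta\,\ell^{-\eta},
\end{equation}
where $c_\eta=\int_0^\infty ds\,s^{-\eta}e^{-s}$. For $\gamma_a=0$ this means that $c/v_g-1\propto\Omega^{-2+2\eta}$. For any ratio $\gamma_a/W$, Eq.~(\ref{obs}) gives our second main result,
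\begin{equation}
\lim_{\Gamma\to0}\frac{2\Gamma T_d}{D_0-D}=1-\eta.
\label{ratio}
\end{equation}
The density, the optical coupling, the form factor and the recoil velocity have all dropped out. A slowly varying factor in $G$, such as the logarithm expected at the transition, multiplies both signals alike and leaves the limit unchanged. With the Nelson-Kosterlitz value $\eta=1/4$~\cite{NK}, the ratio falls from $1$ at low temperature to $3/4$ at the BKT transition. If the correlations decay exponentially, Eq.~(\ref{static}) shows instead that both signals are $o(\ell^{-\alpha})$ for every $\alpha<1/2$, and so vanish faster than anywhere in the BKT phase.

For a two-dimensional gas without a lattice, Eq.~(\ref{LR}) would be an additional assumption. Without it one can still bracket the exponent, for any $v>0$. Let the state be isotropic, with $T>0$, and let the weight of $n$ in $q<k$ lie between two positive multiples of $k^\eta$ at small $k$, with $0<\eta<1/2$. The angular average of $F_1$ is now
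\begin{equation}
{\rm Re}\,\frac{\Gamma}{\sqrt{(\Gamma-ix)^2+v^2q^2}}\leq(1+q^2\ell^2)^{-1/4},
\end{equation}
and summing over dyadic shells in $q$ gives $S_1=O(\ell^{-\eta})$. Conversely, $\omega(1-e^{-\omega/T})\geq\Gamma^2/2T$ for $|\omega|>\Gamma$ and $\Gamma\leq T$. By Eq.~(\ref{sumrule}), the weight of $\rho$ with $q<k$ and $|\omega|>\Gamma$ is therefore $O(k^2/\Gamma^2)$. If $k$ is a small enough multiple of $\Gamma^{2/(2-\eta)}$, this is less than half of the weight in $q<k$. For small $\Gamma$ the remainder has $|y|\leq2\Gamma$, so that $F_1\geq1/5$. Hence, at large $\ell$ and with positive constants $c_1$ and $c_2$,
\begin{equation}
c_1\,\ell^{-2\eta/(2-\eta)}\leq S_1\leq c_2\,\ell^{-\eta}.
\end{equation}
For $\eta=1/4$ the exponent lies between $1/4$ and $2/7$.

\section{Conclusion}

We have shown that molecular recoil turns slow light into a quantitative probe of pair order that requires no theory of the many-body dynamics. As the control field is reduced, and for negligible $\gamma_a$, the delay remains bounded in a normal three-dimensional gas with finite coherence length. It grows as $\Omega^{-2}$ in a superfluid, with a coefficient given exactly by the order parameter. In a lattice BKT phase probed with fast recoil it grows as $\Omega^{-2+2\eta}$.

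As an estimate, consider $^6$Li with counterpropagating beams near 671~nm, for which $v\simeq10$~cm/s. A linewidth $\Gamma=5\times10^3\,{\rm s}^{-1}$ gives $\ell\simeq20\,\mu$m. For $D_0=0.1$ and $\gamma_a\ll\Gamma$, the condensate contributes a delay of $(\Phi^2/G_0)\times10\,\mu$s. An ideal gas with $k_F^{-1}=0.3\,\mu$m gives less than $0.1\,\mu$s. The delay is best measured through the phase shifts $\pm D_0\Phi^2/4G_0$ at $\delta=\pm\Gamma$. Uncondensed pairs are not dark, so that some loss is unavoidable. At the shot-noise limit, a precision $\varsigma$ on $\Phi^2/G_0$ costs of order $4/D_0\varsigma^2$ pairs, or a few thousand for $\varsigma=0.1$. For a lattice with $J=2\pi\times200$~Hz and $b=0.5\,\mu$m, even our crude value of $u$ is below 5~cm/s, and the condition $v>u$ is met.

The results are exact in the atomic interactions, but they rest on the optical model of Sec.~II. In an experiment $\ell$ is limited by the size of the homogeneous sample and by $v/\gamma_a$. Collisions of the molecules with the atoms must be rare during the time $1/\Gamma$, and in Sec.~IV the molecules must be insensitive to the in-plane lattice. The quantity $\Delta$ is the order parameter, which need not equal the excitation gap beyond the mean field. We have also not proved that a given model is ordered, only what the light measures when it is.

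Two extensions appear worthwhile. One is a microscopic treatment of atom-molecule scattering. The other is a derivation of Eq.~(\ref{ratio}) for the continuum gas, where we have obtained only bounds on the exponent.

\appendix
\section{Finite Excited-State Width}

Consider the isotropic three-dimensional gas, with the control field tuned so that $y_m=y$ at $\vec q=0$. Then $y_m=y-\vec q\cdot\vec k_c/M$. Setting $\lambda=\gamma_a-iy$ and $Z=\Omega^2+\lambda(\gamma_m-iy_m)$, Eq.~(\ref{chi}) gives
\begin{equation}
\beta=g^2\,{\rm Re}\int d\rho\,\frac{\Omega^2-\lambda^2}{Z^2}.
\end{equation}
Equation~(\ref{beta}) results from dropping $\lambda^2$ and replacing $Z$ by $Z_0=\gamma_m(\Gamma-iy)$. Since ${\rm Re}(Z/\lambda)\geq\gamma_m$, we have $|\lambda/Z|\leq1/\gamma_m$ and $|Z_0/Z-1|\leq|y_m|/\gamma_m$. The value of $S_2$ inferred from the exact $\beta$ therefore differs from that used in the text by at most
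\begin{equation}
\frac{G_0\Gamma^2}{\Omega^2}+\int d\rho\,F_1(y/\Gamma)\left(\frac{2|y_m|}{\gamma_m}+\frac{y_m^2}{\gamma_m^2}\right).
\end{equation}
We now use $|y_m|\leq|y|+qk_c/M$, $F_1|y|\leq\Gamma/2$, $F_1y^2\leq\Gamma^2$ and $\overline{F_1}\leq\pi/2q\ell$. If the mean pair momentum $\bar q=\int q\,dn/G_0$ is finite, the difference is at most
\begin{equation}
\frac{G_0\Gamma}{\gamma_m}\left[1+\frac\Gamma W+\frac{2\Gamma}{\gamma_m}
+\frac{\pi k_c}{Q}\left(1+\frac{k_c\bar q}{M\gamma_m}\right)\right].
\end{equation}
Adding this term to $\epsilon(\ell)$ makes Eq.~(\ref{main}) valid at any $\gamma_m$. For $\gamma_a=0$ it vanishes as $\Omega\to0$, so that Eq.~(\ref{limit}) is unchanged.

\end{document}
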